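# Invariance principles for shape-constrained generalized least squares with application to long-memory trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the pointwise limit law of the generalized least-squares estimator of a monotone trend, or of a trend satisfying a convexity constraint of any order, observed with stationary errors. This covers the Gaussian maximum likelihood estimator under long memory, with known or estimated covariance. The limit is given by the unique solution of a random obstacle problem for a fractional Laplacian. The partial sums of the errors need only satisfy finite-dimensional convergence and a moment bound. For linear processes with Hurst index $H$, the likelihood estimator of a monotone trend requires moments of order greater than $1/(1-H)$, where isotonic regression requires $1/H$. This exponent is sharp. Below it the rate deteriorates by a power of $n$, and the estimator can be inconsistent although the innovations have finite variance.

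**Keywords:** fractional Brownian motion; generalized least squares; isotonic regression; linear processes; long memory; obstacle problem

## 1. Introduction and notation

Let $(X_i)_{i\in\mathbf Z}$ be a strictly stationary sequence, and define $(S_i)_{i\in\mathbf Z}$ by $S_0=0$ and $S_i-S_{i-1}=X_i$. We observe
$$y_i=\mu_i+X_i,\qquad \mu_i=\phi(i/n),\qquad i=1,\dots,n.$$
Fix an integer $k\ge1$. Throughout, $\phi$ is a $(k-1)$-fold primitive of a non-decreasing function $\phi^{(k-1)}$ on $[0,1]$. Thus $k=1$ is the monotone case and $k=2$ the convex case. Let $\nabla$ be the forward difference, and let $\Gamma_n(g)$ be the Toeplitz matrix of the Fourier coefficients of a spectral density $g$. The generalized least-squares estimator is
$$\hat\mu=\operatorname{argmin}\{(y-u)^{\top}\Gamma_n(g)^{-1}(y-u):\ u\in\mathbf R^n,\ \nabla^ku\ge0\}.\tag{1}$$

The *working* density $g$ need not be that of the errors. We take it in the class $\mathcal G$ of functions
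$$g(\theta)=|2\sin(\theta/2)|^{-2d}e^{\psi(\theta)},\qquad d<1/2,$$
where $\psi$ is even, $2\pi$-periodic, smooth outside $2\pi\mathbf Z$, and $|\psi^{(j)}(\theta)|\le A_j|\theta|^{1-j}$ for $0<|\theta|\le\pi$ and $j\ge0$. The constants $A_j$ are arbitrary but fixed. Up to a factor, which does not affect (1), this includes the FARIMA models and fractional Gaussian noise.

Let $(v_n)$ be a positive sequence, regularly varying with index $H\in\,]0,1[$. We use two conditions on the errors.

**(A1)** The finite-dimensional distributions of $\{v_n^{-1}S_{[nx]},\,x\in\mathbf R\}$ converge to those of $\sigma Y$. Here $Y$ is a continuous $H$-self-similar process with stationary increments and moments of all orders, and $\sigma\ge0$ is a random variable independent of $Y$.

**(A2)** For some $q\ge1$, $\|S_n\|_q\le Cv_n$.

For $k=1$ and $g\equiv1$, (1) is the isotonic estimator. Its limit law is due to Brunk [4] for independent errors. For dependent errors it was obtained by Anevski and Hössjer [1], Zhao and Woodroofe [19], and Dedecker, Merlevède and Peligrad [8], who treat linear processes with dependent innovations. Confidence intervals are constructed in [2]. All these works rest on the description of the estimator by a greatest convex minorant. For $k=2$, $g\equiv1$ and independent errors, the rate is due to Mammen [14] and the limit to Groeneboom, Jongbloed and Wellner [11, 12]. For $k\ge3$, Balabdaoui and Wellner [3] give the limit in density estimation, conditionally on a conjecture that controls the distance between the knots of the estimator.

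The choice $g\equiv1$ ignores the dependence. If the errors are Gaussian, the maximum likelihood estimator is (1) with $g$ proportional to their spectral density. For parametric trends with long-memory errors, this estimator is well understood [5, 18]. What is its behavior under a shape constraint? To our knowledge, no limit law was available. The difficulty is that $\Gamma_n(g)^{-1}$ has long range, so that there is no description by minorants and the problem does not split at the knots.

Theorem 3.2 answers this question for every $k$. The working density may be misspecified or estimated. The rate depends only on the errors, and the limit depends on $g$ only through $d$. It is built in Theorem 3.1 from an obstacle problem for $(-\Delta)^{k-d}$. The conditions are $d<H/2$ and
$$\gamma:=H+k-1-2d>1/q.\tag{2}$$
For isotonic regression, (2) reads $q>1/H$, which is the condition of [8]. For the likelihood estimator of a monotone trend, $d=H-1/2$ and (2) reads $q>1/(1-H)$. Extra moments are then needed for long memory, and not for negative memory. Theorem 4.1 shows that this exponent cannot be lowered, and that the estimator may be inconsistent when $H>3/4$.

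The proofs do not use the knots. The Lagrange multiplier of (1) solves an obstacle problem for a translation-invariant operator, and Section 2 gives three inequalities for this problem. The main results are stated in Section 3 and applied to linear processes in Section 4. Section 5 contains the proofs.

We write $w(u)=v_{\lceil u\rceil}/\lceil u\rceil$. This function is bounded, and Potter's bounds state that, for every $\kappa>0$,
$$w(ru)\le C_\kappa\,w(u)\,r^{H-1}\max(r,1/r)^{\kappa},\qquad u,\ ru\ge1/2.\tag{3}$$
A *dyadic* number is an element of $2^{\mathbf Z}$.

## 2. Inequalities for a nonlocal obstacle problem

For $0<\varepsilon\le1$, we work on the lattice $\varepsilon\mathbf Z$. We write $\int f=\varepsilon\sum_xf(x)$, with scalar product $\langle\cdot,\cdot\rangle$. Let $\partial f=(f(\cdot+\varepsilon)-f)/\varepsilon$, with adjoint $\partial^*$. For $g\in\mathcal G$, let $G$ be the Fourier multiplier $\varepsilon^{2d}g(\varepsilon\omega)$, and set
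$$s=k-d>1/2,\qquad D=G\,\partial^{*k},\qquad L=\partial^kD .$$
The symbol of $L$ is $|2\varepsilon^{-1}\sin(\varepsilon\omega/2)|^{2s}e^{\psi(\varepsilon\omega)}$. The value $\varepsilon=0$ stands for the real line, with the usual derivative, $G=(-\Delta)^{-d}$ and $L=(-\Delta)^s$. Let
$$\|f\|_L^2=\langle f,Lf\rangle,\qquad \operatorname{Tail}(f)=\int|f(x)|(1+|x|)^{-1-2s}\,dx .$$
All constants are uniform in $\varepsilon\in[0,1]$ and in $g\in\mathcal G$, as long as $d$ stays in a compact subset of the range considered. Note that the image under $L$ of $R^{-2s}f(R\,\cdot)$, on the lattice of mesh $\varepsilon/R$, is $(Lf)(R\,\cdot)$.

**Definition 2.1.** A continuous function $\Lambda\ge0$ with $\operatorname{Tail}(\Lambda)<\infty$ *solves the obstacle problem with data $(\rho,z)$ on a set $J$* if
$$\nu:=\rho+\partial^kz+L\Lambda\ge0\quad\text{and}\quad\Lambda\nu=0\qquad\text{on }J.$$
When $\varepsilon=0$, $z$ is a tempered distribution and $\nu$ is required to be a measure on $J$.

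**Lemma 2.1.** *Let $\varepsilon=1$. There is a sequence $\lambda$, vanishing outside $\{1,\dots,n-k\}$, which solves the obstacle problem with data $(\nabla^k\mu,X)$ on this set. Moreover, $\hat\mu=y+D\lambda$ on $\{1,\dots,n\}$ and $\nu=\nabla^k\hat\mu$.*

*Proof.* The Kuhn–Tucker conditions give $\Gamma_n(g)^{-1}(\hat\mu-y)=\nabla^{*k}\lambda$, with $\lambda\ge0$ and $\lambda\nabla^k\hat\mu=0$. Since $\nabla^{*k}\lambda$ is supported in $\{1,\dots,n\}$, the matrix $\Gamma_n(g)$ acts on it as the convolution $G$. ∎

The first inequality is of Caccioppoli type. For $s<1$, inequalities of this kind with a tail term go back to Di Castro, Kuusi and Palatucci [9]. We need all orders $s>1/2$, and only $\mathbf L^1$ norms on the right-hand side. A *cutoff* is a smooth function with values in $[0,1]$ and support in $]-2,2[$. Fix a cutoff $\chi_0$ equal to $1$ on $[-1,1]$ and supported in $[-5/4,5/4]$.

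**Proposition 2.1.** *Let $\operatorname{Tail}(h)<\infty$. If $\varepsilon=0$, assume also that $h$ is continuous and that $Lh$ is a signed measure on $]-3,3[$. Let $A\ge0$ be such that $\langle\chi^2h,Lh\rangle\le A$ for every cutoff $\chi$. Then*
$$\|\chi_0h\|_L^2+|\langle\chi_0^2h,Lh\rangle|\le C\Big(A+\operatorname{Tail}(h)\int_{|x|\le2}|h|\Big).$$

We measure the noise scale by scale. Let $\Phi$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\Pi_r$ be the multiplier $\Phi(r\omega)$ if $r\ge\varepsilon$, and the identity if $r<\varepsilon$. The letter $\ell$ always denotes a dyadic number with $\ell\ge\varepsilon/2$. Set
$$b_\ell=L^{-1}\partial^k(\Pi_\ell-\Pi_{2\ell})z,\qquad z^*_\ell(x)=\frac1\ell\int\frac{|\Pi_{\ell/2}z(y)|}{(1+|x-y|/\ell)^2}\,dy .$$
Then $z^*_\ell(x')\le4z^*_\ell(x)$ if $|x-x'|\le\ell$, and Lemma A.1 gives
$$|\partial^jb_\ell|\le C_j\,\ell^{2s-k-j}z_\ell^*,\qquad|\partial^k\Pi_\ell z|\le C\ell^{-k}z^*_\ell.\tag{4}$$
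For $a,\kappa>0$, let
$$\Xi(z)=\sup_{\ell,\,x}\ \frac{z^*_\ell(x)}{\ell^{H-1}\max(\ell,1/\ell)^\kappa\,(1+|x|/\ell)^a}.$$

**Lemma 2.2.** *Assume (A2), and let $z(\varepsilon i)=X_i$. Then $\|z_\ell^*(x)\|_q\le Cw(\ell/\varepsilon)$, and $\|\Xi(z)\|_q\le Cw(1/\varepsilon)$ if $a>1/q$. If $\varepsilon=0$ and $z=Y'$, then $\Xi(z)<\infty$ almost surely for all $a,\kappa>0$.*

*Proof.* Let $u=\ell/\varepsilon$. The variable $\Pi_{\ell/2}z(0)$ is a weighted sum of the $X_j$, and the differences of the weights are $O(u^{-2}(1+|j|/u)^{-4})$. Also $\|S_j\|_q\le Cv_{\lceil u\rceil}(1+|j|/u)$. Summation by parts and stationarity give the first bound.

For the second, restrict $x$ to $\ell\mathbf Z$, which costs a constant factor. Bound the $q$th power of the supremum by the sum of the $q$th powers, and use (3) with $\kappa/2$. For $z=Y'$, integration by parts gives $\|z^*_\ell(x)\|_p\le C_p\ell^{H-1}$ for every $p$, and the same argument applies with $p>1/a$. ∎

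The second inequality carries smallness of $\Lambda$ at one large scale down to all smaller scales. Let
$$M(R)=R^{-1-2s}\int_{|x|\le R}\Lambda,\qquad T(R)=\sum_{j\ge0}M(2^jR).$$
Assume that $\kappa<1-H$ and $a+\kappa<\gamma$, and set $\beta=a(1+\gamma+\kappa)/(1+a)$. Since $\gamma=2s-k+H-1$,
$$0<\beta<\gamma+\kappa=2s-k-(1-H-\kappa).\tag{5}$$

**Proposition 2.2.** *Let $0<c_1\le c_2$ and $K>0$. There exist positive $\tau,R_0,C$ with the following property. Let $R_1$ be dyadic, and let $\Lambda$ solve the obstacle problem with data $(\rho,z)$ on $]-2R_1,2R_1[$. Assume that $c_1\le\rho\le c_2$ on this interval, $\Xi(z)\le K$ and $T(R_1)\le\tau$. Then, for dyadic $R\in[R_0,R_1/2]$,*
$$M(R)\le CR^{\beta-2s}+(R/R_1)^{2s+1}M(R_1).\tag{6}$$
*Moreover, on $[-R,R]$ the function $\Lambda$ has a bound and a modulus of continuity that do not depend on $\varepsilon$, $R_1$, $z$ or $\Lambda$.*

The third inequality provides the smallness at the scale of the whole sample.

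**Proposition 2.3.** *Assume (A2). Let $g_n\in\mathcal G$ be possibly random, with parameters $d_n\to d$ in probability, where $d<H/2$ and (2) holds. On the lattice of mesh $1/n$, let $\Lambda^\circ(i/n)=n^{2d_n-k}\lambda_i$ and $\rho(i/n)=n^k\nabla^k\mu_i$. Then*
$$\int\Lambda^\circ=O_{\mathbf P}(w(n)^{1/2})\qquad\text{and}\qquad\int\rho\,\Lambda^\circ=O_{\mathbf P}(w(n)).$$

## 3. Invariance principle for shape-constrained estimators

### 3.1. The limit process

**Theorem 3.1.** *Let $Y$ be as in (A1), and let $d<H/2$. Almost surely, there is exactly one continuous $\Lambda\ge0$ on $\mathbf R$ such that $\operatorname{Tail}(\Lambda)<\infty$ and*
$$\nu=1+Y^{(k+1)}+(-\Delta)^{k-d}\Lambda\ \text{ is a non-negative measure},\qquad\Lambda\nu=0.\tag{7}$$
*It satisfies $\int_{-R}^R\Lambda=O(R^{1+\beta})$ for every $\beta>0$. The distribution*
$$U=Y'+(-\Delta)^{-d}(-\partial)^k\Lambda$$
*is a stationary process, and $U^{(k-1)}(x)+x$ is non-decreasing. Unless $Y\equiv0$, the variables $U^{(j)}(0)$, $0\le j<k$, are non-degenerate.*

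We take $U^{(k-1)}$ right-continuous. When $Y$ is the standard fractional Brownian motion $W_H$, we write $U=U_{H,d}$.

**Remark 3.1.** For $k=1$ and $d=0$, (7) says that $Y(x)+x^2/2-\Lambda(x)$ is the greatest convex minorant of $Y(x)+x^2/2$. Hence $U_{H,0}(0)$ has the law of $\operatorname{argmin}\{W_H(x)+x^2/2\}$, as in [8]. For $k=2$, $d=0$ and Brownian $Y$, the function $\int_0^xY+x^4/24+\Lambda(x)$ is, up to scaling, the invelope of [11].

**Remark 3.2.** Let $k=1$, $Y=W_H$ and $\gamma<1$. The process $V=-(-\Delta)^dW_H$, defined up to an additive constant, is a multiple of a fractional Brownian motion of index $\gamma$. For $h=\Lambda+V$, (7) takes the form
$$\min\{(-\Delta)^{1-d}h+1,\ h-V\}=0 .$$
For smooth deterministic obstacles, such problems are studied in [16] and, in higher order, in [6]. For the likelihood estimator, the obstacle has the dual index $1-H$. This explains the exponent $1/(1-H)$.

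### 3.2. Convergence of the estimator

Choose integers $m=m_n$ such that $m^{k+1}/v_m\sim n^k$, and set $N=n/m$. Both $m$ and $N$ tend to infinity. If $v_n=n^H$, then $N\sim n^{(1-H)/(k+1-H)}$.

**Theorem 3.2.** *Assume (A1) and (A2). Let $\hat\mu$ be defined by (1) with a possibly random $g_n\in\mathcal G$, whose parameter $d_n$ converges in probability to some $d<H/2$ satisfying (2). Let $t\in\,]0,1[$, and assume that $\phi$ is $C^k$ near $t$, with $\rho_0=\phi^{(k)}(t)>0$. Unless $g_n\equiv1$, assume also that $\phi^{(k-1)}(x)-c_0x$ is non-decreasing on $[0,1]$ for some $c_0>0$. Then, in the sense of finite-dimensional distributions in $x\in\mathbf R$,*
$$\Big(N^{k-j}n^j\nabla^j(\hat\mu-\mu)_{[nt]+[mx]}\Big)_{0\le j<k}\Longrightarrow\Big(\rho_0c^{k-j}U^{(j)}(x/c)\Big)_{0\le j<k},\qquad c=(\sigma/\rho_0)^{1/(k+1-H)}.$$
*Here $U$ is independent of $\sigma$, and the limit is $0$ on $\{\sigma=0\}$. In particular,*
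$$N^k\big(\hat\mu_{[nt]}-\phi(t)\big)\Longrightarrow\rho_0^{(1-H)/(k+1-H)}\,\sigma^{k/(k+1-H)}\,U(0).$$

**Remark 3.3.** No rate is required for $d_n$, the factor $e^{\psi_n}$ need not converge, and $g_n$ may depend on the observations in any way.

**Remark 3.4.** The process $Y$ need not be Gaussian. For instance, the Hermite processes of [17] are allowed. If $k\ge2$, then $\gamma>1$ and (2) holds with $q=1$.

**Remark 3.5.** The global lower bound on $\phi^{(k)}$ is used only to control the influence of distant observations through the nonlocal operator $D$. We do not know whether it can be removed in general.

## 4. Application to linear processes

Let $X_i=\sum_{j\in\mathbf Z}a_j\xi_{i-j}$, with $(a_j)\in\ell^2$. As in [8], $(\xi_i)$ is strictly stationary and $(\mathcal F_i)$ is a stationary filtration such that $\mathbf E(\xi_0|\mathcal F_{-\infty})=0$ and $\xi_0$ is $\mathcal F_\infty$-measurable. Let $P_0=\mathbf E(\cdot|\mathcal F_0)-\mathbf E(\cdot|\mathcal F_{-1})$. Assume that, for some $q\ge2$ and $H\in\,]0,1[$,
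$$\sum_j\|P_0(\xi_j)\|_q<\infty,\qquad v_n^2=\sum_j(a_{1-j}+\dots+a_{n-j})^2\ \text{ is regularly varying with index }2H.\tag{8}$$

By [8, Remark 2.1], (A2) holds with this $q$. By [8, Theorems 3.1 and 3.2], (A1) holds with $Y=W_H$ and $\sigma^2=\eta=\sum_j\mathbf E(\xi_0\xi_j|\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-field. (The convergence is stated there on $[0,1]$. It extends to $\mathbf R$ by stationarity and regular variation.) Theorem 3.2 therefore gives the following.

**Corollary 4.1.** *Assume (8). Let $k=1$, let $\phi$ and $t$ be as in Theorem 3.2, and let $g_n\in\mathcal G$ satisfy $d_n\to d$ in probability. Then*
$$N\big(\hat\mu_{[nt]}-\phi(t)\big)\Longrightarrow\phi'(t)^{(1-H)/(2-H)}\,\eta^{1/(4-2H)}\,U_{H,d}(0)$$
*in each of the following cases:*

(a) *$d=H-1/2$ and $q>1/(1-H)$;*

(b) *$d=0$ and $q>1/H$;*

(c) *$d\le-1/4$ and $q=2$.*

*If $k\ge2$, Theorem 3.2 applies with $q=2$ for every $d<H/2$.*

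Case (a) contains the Gaussian maximum likelihood estimator. Case (b) contains [8, Theorem 4.3] for trends that are $C^1$ near $t$. Case (c) gives a single estimator that has a limit law at the same rate for every $H$, under Hannan's $\mathbf L^2$ condition alone. This includes $H=1/2$, where the weak invariance principle for $S_n$ may fail [8, Remark 3.4].

**Example 1.** Let $X=(1-B)^{-d}\xi$, where $B$ is the lag operator, $|d|<1/2$, and the $\xi_i$ are i.i.d. and centered. Assume that $\xi_0\in\mathbf L^q$ for some $q\ge2$ with $q>1/(1/2-d)$. Let $\hat r$ be the lag-one sample autocorrelation of $\nabla y$. Since $\sum_i(\nabla\mu_i)^2$ is bounded, $\hat r\to(d-1)/(2-d)$ by the ergodic theorem. Hence case (a) applies to the feasible estimator with $\psi=0$ and $d_n=(1+2\hat r)/(1+\hat r)$, truncated to $[-1/2,1/2-1/n]$.

We now show that the exponent in (a) is sharp, even when $d$ is known and the innovations are independent.

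**Theorem 4.1.** *Let $0<d<1/2$ and $X=(1-B)^{-d}\xi$. Assume that the $\xi_i$ are i.i.d. and symmetric, and that $x^\alpha\mathbf P(\xi_0>x)$ has a finite positive limit, where*
$$2<\alpha<\frac1{1/2-d}=\frac1{1-H}.$$
*Let $\phi$ be non-decreasing and Lipschitz, and define $\hat\mu$ by (1) with $k=1$ and $g(\theta)=|2\sin(\theta/2)|^{-2d}$. Set*
$$e=\min\Big\{1,\ \frac1{2-2d-1/\alpha}\Big\}>\frac1{2-H}.$$
*Then, for every $t\in\,]0,1[$ and every sufficiently small $\delta>0$,*
$$\liminf_{n\to\infty}\ \mathbf P\big(\hat\mu_i\text{ is constant for }[nt]-\delta n^e\le i\le[nt]\big)>0 .$$

Suppose that $\phi'\ge c_0>0$. On this event, the error at one end of the window is at least of order $n^{e-1}$. This exceeds $N^{-1}\asymp n^{-(1-H)/(2-H)}$ by a power of $n$. Since $\delta n^e/m\to\infty$ and $U$ is stationary, the conclusion of Theorem 3.2 fails. If $\alpha\le1/(1-2d)$, then $e=1$ and *the estimator is inconsistent* at one of the points $t-\delta$ and $t$. We do not settle the critical case $\alpha=1/(1-H)$.

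**Example 2.** Take $d=0.4$ and Student innovations with four degrees of freedom. The Gaussian likelihood estimator with the true covariance is inconsistent. The isotonic estimator converges at rate $n^{-1/11}$, by case (b).

## 5. Proofs

### 5.1. Proof of Proposition 2.1

If $\varepsilon=0$, we first note that $h\in H^s_{\rm loc}(]-3,3[)$. Indeed, $Lh$ is a measure there, so it is locally in $H^{-s}$ because $s>1/2$. The operator $E=(I-\Pi_1)L^{-1}$ maps $H^{-s}$ into $H^s$, and its kernel is smooth and rapidly decreasing away from the origin. The claim follows from $h=\Pi_1h+E(Lh)$.

For $j\ge1$, choose cutoffs $\chi_j$ equal to $1$ for $|x|\le2-2^{-j}$ and to $0$ for $|x|\ge2-2^{-j}+2^{-j-2}$, with $|\chi_j^{(i)}|\le C_i2^{ij}$. Let $E_j=\|\chi_jh\|_L$ and $\mathfrak m=\int_{|x|\le2}|h|$. Note that $\mathfrak m\le C\operatorname{Tail}(h)$.

We claim that there is a number $P\ge\lceil s\rceil$ such that, for every $\delta\in\,]0,1[$,
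$$\|[L^{1/2},\chi_j]F\|_2\le\delta\|F\|_L+C_\delta2^{jP}\|F\|_1.\tag{9}$$
Let $p$ be the symbol of $L^{1/2}$, and let $s_0=\max(s-1,0)$. For $|\omega|\le\pi/\varepsilon$ we have $|p'(\omega)|\le C|\omega|^{s-1}$. Hence, for all real $\zeta$,
$$|p(\omega+\zeta)-p(\omega)|\le C(1+|\zeta|)^{s+1}(1+|\omega|)^{s_0}.$$
Writing $\chi_j$ as a Fourier integral, we bound the left-hand side of (9) by $C2^{jP_0}\|(1+|\omega|)^{s_0}\hat F\|_2$, for some fixed $P_0$. Splitting the frequencies at $\Omega\ge1$ gives
$$\|(1+|\omega|)^{s_0}\hat F\|_2\le C\Omega^{s_0+1/2}\|F\|_1+C\Omega^{s_0-s}\|F\|_L .$$
Since $s-s_0>1/2$, the choice $\Omega=(C2^{jP_0}/\delta)^2$ proves (9).

Let $f=\chi_{j+1}h$. The supports of $h-f$ and $\chi_j$ are at distance at least $2^{-j-2}$, so Lemma A.1(i) gives
$$|\langle\chi_j^2h,L(h-f)\rangle|\le C2^{j(1+2s)}\mathfrak m\operatorname{Tail}(h).$$
We also have $\chi_jf=\chi_jh$ and the identity
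$$\|\chi_jf\|_L^2-\langle\chi_j^2f,Lf\rangle=\langle[L^{1/2},\chi_j]f,\,L^{1/2}\chi_jf\rangle-\langle[L^{1/2},\chi_j]\chi_jf,\,L^{1/2}f\rangle .$$
Using (9) and Young's inequality, we obtain
$$|E_j^2-\langle\chi_j^2h,Lh\rangle|\le2\delta(E_j^2+E_{j+1}^2)+C_\delta4^{jP}\mathfrak m\operatorname{Tail}(h).\tag{10}$$
For $\delta=4^{-P-2}$, this yields
$$E_j^2\le2A+4^{-P-1}E_{j+1}^2+C4^{jP}\mathfrak m\operatorname{Tail}(h).$$
We iterate this inequality, as in [10]. The remainder tends to $0$, because $E_j=O(2^{jP})$ for the given $h$. Thus $E_0^2+E_1^2\le C(A+\mathfrak m\operatorname{Tail}(h))$, and (10) with $j=0$ completes the proof. ∎

### 5.2. Proof of Proposition 2.2

Let $R\le R_1/2$ be dyadic and large. Set $\vartheta=a/(1+a)$, and let $r$ be dyadic with $R^\vartheta\le r<2R^\vartheta$. Define $b=\sum_{\ell<r}b_\ell$, so that $Lb=\partial^k(z-\Pi_rz)$.

Since $a+\kappa<\gamma$, (4) and the bound $\Xi(z)\le K$ give
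$$|b(x)|\le CKr^{\gamma+\kappa}(1+|x|/r)^a,\qquad|\partial^k\Pi_rz(x)|\le CKr^{H-1-k+\kappa}(1+|x|/r)^a .$$
For $|x|\le3R$, the second bound is $O(KR^{\vartheta(H-k+\kappa)})$, which tends to $0$. Thus, if $R_0$ is large,
$$\tilde\rho:=\rho+\partial^k\Pi_rz\in[c_1/2,2c_2]\quad\text{on }[-3R,3R].$$

Now replace $\Lambda$ and $b$ by $R^{-2s}\Lambda(R\,\cdot)$ and $R^{-2s}b(R\,\cdot)$, and $\nu,\tilde\rho$ by $\nu(R\,\cdot),\tilde\rho(R\,\cdot)$. Set $h=\Lambda+b$. Then $Lh=\nu-\tilde\rho$ on $]-3,3[$, and
$$|b(x)|\le B_R(1+|x|)^a,\qquad B_R:=CKR^{\beta-2s}.$$
We may assume $B_R\le1$. Since $a<2s$,
$$\int_{|x|\le2}|h|\le C(M(2R)+B_R),\qquad\operatorname{Tail}(h)\le C(T(2R)+B_R).$$

Test the equation against a non-negative smooth function equal to $1$ on $[-2,2]$ and supported in $]-3,3[$. By Lemma A.1(i),
$$\nu([-2,2])\le C\big(\sup_{]-3,3[}|\tilde\rho|+\operatorname{Tail}(h)\big).\tag{11}$$
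Because $\Lambda\nu=0$, we have $hLh=b\nu-\tilde\rho b-\tilde\rho\Lambda$. Hence, for every cutoff $\chi$,
$$\langle\chi^2h,Lh\rangle+\frac{c_1}2\int\chi^2\Lambda\le A:=CB_R(1+\operatorname{Tail}(h)).$$
We apply Proposition 2.1, and then use the last display with $\chi=\chi_0$. This gives, with $C_1$ independent of $K$,
$$M(R)+\|\chi_0h\|_L^2\le C_1\big(B_R+B_RT(2R)+M(2R)T(2R)\big).\tag{12}$$

Choose $\tau\le1/2$ such that $2C_1\tau\le2^{-2s-1}$. We show by downward induction that $T(R)\le2\tau$ for dyadic $R\in[R_0,R_1]$. Suppose that this holds at all scales from $2R$ to $R_1$. For dyadic $R'\in[R,R_1/2]$, (12) gives
$$M(R')\le2C_1B_{R'}+2^{-2s-1}M(2R').$$
Since $B_{R'}$ decreases with $R'$, it follows that
$$M(R')\le4C_1B_{R'}+(R'/R_1)^{2s+1}M(R_1).$$
Summing over $R'$, we get $T(R)\le\tau+CB_R+\tau/3$. This is at most $2\tau$ if $R_0$ is large. The induction is complete, and (6) follows.

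Finally, (12) and Lemma A.1(iii) bound $h$ and its modulus of continuity on $[-1,1]$. In the original variables, (4) gives
$$|b_\ell(x)-b_\ell(x')|\le C_{R,K}\,\ell^{\gamma-\kappa-a}\min(1,|x-x'|/\ell)$$
for $x,x'\in[-R,R]$ and $\ell<r$. So $b$ also has a uniform modulus of continuity, and hence so does $\Lambda=h-b$. ∎

### 5.3. Proof of Proposition 2.3

Here $\varepsilon=1/n$ and $z(i/n)=X_i$. Let $x_0=0$ and $x_1=(n-k+1)/n$. Let $I$ be the set of lattice points strictly between them, and let $\delta(x)=\min_i|x-x_i|$. By Lemma 2.1, $\Lambda^\circ$ is supported in $I$ and solves the obstacle problem with data $(\rho,z)$ on $I$. Also $\rho\ge0$ and $\int_I\rho\le C$, since $\phi^{(k-1)}$ is non-decreasing and bounded.

Fix $d'\in\,]d,H/2[$ for which (2) still holds. We may work on the event $d-1\le d_n\le d'$. The pathwise bounds below are uniform in $g_n$. They involve its parameter only through the factors
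$$\ell^{1/2-d},\quad\ell^{2s-k},\quad(\ell/r)^{2s-k}r^{1/2-d},\quad(\delta(y)/\ell)^{-1/2-s},$$
with $\ell\le r\le1$ and $\delta(y)\ge\ell$. All of these increase with $d$. We may therefore take expectations as if $d_n=d'$, and we write $d$ for $d'$.

Since $w$ is bounded and $2d<H$, (3) with $\kappa<H-2d$ gives
$$\Sigma_n:=\sum_{\ell\le1}\ell^{1/2-d}w(n\ell)\le C\sum_{\ell\le1}\ell^{1/2-d}w(n\ell)^{1/2}\le Cw(n)^{1/2}.\tag{13}$$

*Step 1: removing the noise.* Let $\Theta$ be smooth and non-decreasing, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. Set
$$\Theta_\ell(x)=\Theta\Big(\frac{x-x_0}\ell\Big)\Theta\Big(\frac{x_1-x}\ell\Big),\qquad\bar\Theta_\ell(x)=\Theta\Big(3+\frac{x-x_0}\ell\Big)\Theta\Big(3+\frac{x_1-x}\ell\Big).$$
The function $b=\sum_{\ell<1}\Theta_\ell b_\ell$ is supported in $I$, and
$$f:=\partial^kz-Lb=\partial^k\Pi_1z+\sum_{\ell<1}L\big((\bar\Theta_\ell-\Theta_\ell)b_\ell\big)+\sum_{\ell<1}L\big((1-\bar\Theta_\ell)b_\ell\big).$$
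We claim that there is a random variable $A$, with $\mathbf EA\le C\Sigma_n$, such that
$$|\langle F,f\rangle|\le A\|F\|_L\qquad\text{for all }F\text{ supported in }I.\tag{14}$$

By (4) and Lemma A.1(iii), the first term of $f$ contributes at most $Cz_1^*(0)$ to $A$. The function $\bar\Theta_\ell-\Theta_\ell$ is supported in $\{\delta\le2\ell\}$. By (4) and Lemma A.1(iv),
$$\|(\bar\Theta_\ell-\Theta_\ell)b_\ell\|_L\le C\ell^{1/2-d}\big(z^*_\ell(x_0)+z^*_\ell(x_1)\big),$$
which handles the second term.

For the third, let $r$ be a positive multiple of $\varepsilon$. On $]x_0,x_0+r]$, the function $F$ coincides with its backward difference of order $\lceil s\rceil$ and step $r$. By Plancherel's theorem, this difference has $\mathbf L^2$ norm at most $Cr^s\|F\|_L$. The same argument applies at $x_1$, so
$$\int_{\delta\le r}|F|\le Cr^{s+1/2}\|F\|_L .$$
Now $1-\bar\Theta_\ell$ is supported on points $y\notin I$ with $\delta(y)\ge\ell$. For such $y$ and for $x\in I$, we have $|x-y|\ge\delta(x)+\delta(y)$. A dyadic decomposition therefore gives
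$$\int|F(x)|\,|x-y|^{-1-2s}dx\le C\delta(y)^{-1/2-s}\|F\|_L .$$
By Lemma A.1(i) and (4),
$$\big|\big\langle F,L((1-\bar\Theta_\ell)b_\ell)\big\rangle\big|\le C\|F\|_L\,\ell^{1/2-d}\,\frac1\ell\int_{\delta(y)\ge\ell}(\delta(y)/\ell)^{-1/2-s}z^*_\ell(y)\,dy .$$
Since $s>1/2$ and $\mathbf Ez_\ell^*(y)\le Cw(n\ell)$, the claim (14) follows.

*Step 2: a majorant of $b$.* Let $r\in\,]\varepsilon/2,1/2]$ be dyadic. If $x\in I$ and $r\le\delta(x)<2r$, then $\Theta_\ell(x)=0$ for $\ell>r$, and so
$$|b(x)|\le V_r:=C\sum_{\ell\le r}\ell^{2s-k}\sup_{\delta(y)\le2r}z^*_\ell(y).$$
The supremum is comparable to a maximum over $O(r/\ell)$ points. By Lemma 2.2, (2) and (3),
$$\mathbf EV_r\le C\sum_{\ell\le r}\ell^{2s-k}(r/\ell)^{1/q}w(n\ell)\le Cr^{2s-k}w(nr).$$
The function $V=\sum_rV_r\Theta_{r/2}$ is supported in $I$, and $V\ge|b|$. Write $\Theta_{r/2}$ as the sum of the differences $\Theta_{r'}-\Theta_{2r'}$ over dyadic $r'\ge r/2$. Lemma A.1(iv) then gives $\|\Theta_{r/2}\|_L\le Cr^{1/2-s}$. Consequently,
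$$\mathbf E\|V\|_L\le C\Sigma_n,\qquad\mathbf E\sup V\le C\sum_rr^{2s-k}w(nr)\le Cw(n).\tag{15}$$

*Step 3: comparison.* Let $h=\Lambda^\circ+b$, so that $\nu=\rho+f+Lh$ on $I$. Since $V-b\ge0$ and $\Lambda^\circ\nu=0$, we have $\langle\nu,V-b-\Lambda^\circ\rangle\ge0$. With (14), this gives
$$\|h\|_L^2+\int\rho\Lambda^\circ\le\|h\|_L\|V\|_L+C\sup V+A(\|V\|_L+\|h\|_L).$$
By (13) and (15), $\|h\|_L^2+\int\rho\Lambda^\circ=O_{\mathbf P}(w(n))$. Finally, $\int\Lambda^\circ\le C\|h\|_L+\sup V$ by Lemma A.1(iii). ∎

### 5.4. Proofs of Theorems 3.1 and 3.2

We begin with uniqueness. The sign argument below is the one used in [11] for the invelope. Here Proposition 2.1 replaces the integration by parts between knots.

**Proposition 5.1.** *Let $\varepsilon=0$, $d<H/2$ and $\rho_0>0$. Assume that $\Xi(z)<\infty$ for all $a,\kappa>0$. Then the obstacle problem with data $(\rho_0,z)$ has at most one solution on $\mathbf R$. Any solution satisfies $\int_{-R}^R\Lambda=O(R^{1+\beta})$ for every $\beta>0$.*

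*Proof.* We have $\gamma>0$. Since $\operatorname{Tail}(\Lambda)<\infty$, $T(R_1)\to0$ as $R_1\to\infty$. Letting $R_1\to\infty$ in (6) gives the growth bound, and $\beta$ is arbitrarily small when $a$ is.

Let $\Lambda_1,\Lambda_2$ be two solutions, and let $h=\Lambda_1-\Lambda_2$. Then
$$hLh=(\Lambda_1-\Lambda_2)(\nu_1-\nu_2)=-\Lambda_1\nu_2-\Lambda_2\nu_1\le0 .$$
Apply Proposition 2.1 to $h(R\,\cdot)$, with $A=0$, and scale back. For $\beta<s-1/2$, this gives
$$\|\chi_0(\cdot/R)h\|_L^2\le CR^{1-2s+2\beta}\longrightarrow0 .$$
So the Fourier transform of $h$ is supported at the origin, and $h$ is a polynomial. By the growth bound, $h$ is constant. Hence $\nu_1=\nu_2$ and $h\nu_1=0$.

It remains to see that $\nu_1\ne0$. In the rescaled notation of Section 5.2, testing the equation against $\chi_0$ gives
$$\int\chi_0\,d\nu_1\ge\rho_0-C(T(2R)+B_R),$$
which is positive for large $R$. Thus $h=0$. ∎

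We now place ourselves under the assumptions of Theorem 3.2.

*Step 1: rescaling.* Let $\varepsilon=1/m$ and $s_n=k-d_n$. For $x=(i-[nt])/m$, set
$$z_n(x)=N^kX_i,\quad u_n(x)=N^k(\hat\mu_i-\mu_i),\quad\rho_n(x)=n^k\nabla^k\mu_i,\quad\Lambda_n(x)=N^{2s_n}\Lambda^\circ(i/n).$$
Write $L_n,D_n,M_n,T_n$ for the corresponding objects of Section 2. By Lemma 2.1, $\Lambda_n$ solves the obstacle problem with data $(\rho_n,z_n)$ on the image of $\{1,\dots,n-k\}$, and
$$u_n=z_n+D_n\Lambda_n,\qquad\nu_n=\rho_n+\partial^ku_n .$$

Choose $\delta>0$ such that $\rho_0/2\le\phi^{(k)}\le2\rho_0$ on $[t-\delta,t+\delta]\subset\,]0,1[$, and let $R_1\in\,]\delta N/8,\delta N/4]$ be dyadic. For large $n$, the same bounds hold for $\rho_n$ on $]-2R_1,2R_1[$. Moreover, $\rho_n\to\rho_0$ locally uniformly.

We have $M_n(R)\le(N/R)^{1+2s_n}\int\Lambda^\circ$. By Proposition 2.3, $T_n(R_1)\to0$ in probability. Under the global lower bound, $\rho_n\ge c_0$. Since $N^kw(m)\to1$, we then have, in addition,
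$$\sum_{R\ge R_1}R^kM_n(R)\le CN^k\int\Lambda^\circ=O_{\mathbf P}\big(w(n)/w(m)\big)=o_{\mathbf P}(1).\tag{16}$$
Here and below, sums over $R$ are dyadic.

*Step 2: the noise.* By (2), we can choose $a>1/q$ and $0<\kappa<1-H$ such that $a+\kappa<\gamma$. The last inequality persists for parameters near $d$. By Lemma 2.2, $\Xi(z_n)$ is tight. Let
$$Z_n(x)=N^km^{-1}(S_{[nt]+[mx]}-S_{[nt]}).$$
Since $N^k/m\sim1/v_m$, (A1) gives the finite-dimensional convergence of $Z_n$ to a process $Z$ distributed as $\sigma Y$. By (A2),
$$\mathbf E|Z_n(x)-Z_n(x')|\le C(|x-x'|+1/m)^{H/2}\qquad\text{for }|x-x'|\le1 .$$
Approximation by step functions now shows that $Z_n\Rightarrow Z$ in $\mathbf L^1_{\rm loc}$.

Every subsequence has a further subsequence along which $Z_n$, $\Xi(z_n)$, $d_n$, $T_n(R_1)$ and, when it is needed, the left-hand side of (16) converge jointly in law. By the extended Skorokhod coupling [13, Corollary 6.12], we may realize the data so that they converge almost surely. By Lemma 2.2, the limit $z=Z'$ almost surely satisfies the assumption of Proposition 5.1. We fix such an outcome.

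*Step 3: passing to the limit.* For large $n$, Proposition 2.2 applies with constants independent of $n$. By the Arzelà–Ascoli theorem, along a subsequence $\Lambda_n$ converges locally uniformly to a continuous function $\Lambda\ge0$. From (5) and (6),
$$\limsup_n\int_{|x|>R}\Lambda_n(x)\,|x|^{-1-2s_n}dx\le C\limsup_nT_n(R)\le CR^{-k}$$
for large dyadic $R$. Hence $\operatorname{Tail}(\Lambda)<\infty$, and Lemma A.1(i) gives $\langle\Lambda_n,L_n\chi\rangle\to\langle\Lambda,L\chi\rangle$ for every $\chi\in C_c^\infty$. Summation by parts gives $z_n\to Z'$ in the sense of distributions.

Therefore the non-negative measures $\nu_n$ converge vaguely to $\nu=\rho_0+Z^{(k+1)}+L\Lambda$. As $\Lambda_n$ converges locally uniformly, $\Lambda\nu=0$. Thus $\Lambda$ solves the obstacle problem with data $(\rho_0,Z')$ on $\mathbf R$. By Proposition 5.1 it is the only solution, so the whole sequence converges. The solution is a measurable function of $Z$, since its graph is a Borel set.

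Next, we claim that $u_n\to u:=Z'+D\Lambda$ in the sense of distributions. If $g_n\equiv1$, this is immediate because $D_n$ is local. Otherwise, (5), (6) and (16) give
$$\limsup_n\int_{|x|>R}\Lambda_n(x)\,|x|^{-1-2s_n+k}dx\le C\limsup_n\sum_{R'\ge R}R'^{\,k}M_n(R')\le CR^{-(1-H-\kappa)} .$$
Lemma A.1(i) then gives $\langle\Lambda_n,D_n^*\chi\rangle\to\langle\Lambda,D^*\chi\rangle$, which proves the claim.

*Step 4: pointwise convergence.* Let $F_n$ be $\partial^{k-1}u_n$ plus the discrete primitive of $\rho_n$ that vanishes at $0$. Then $\partial F_n=\nu_n\ge0$, and $F_n\to u^{(k-1)}(x)+\rho_0x$ in the sense of distributions. Since the $F_n$ are monotone, they are locally uniformly bounded and converge at every continuity point of the limit. Descending on $j$, the functions $\partial^ju_n$ with $j<k-1$ are asymptotically equicontinuous on compact sets, so they converge locally uniformly to $u^{(j)}$.

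*End of the proof of Theorem 3.1.* Apply Steps 1–3 with $X_i=Y(i)-Y(i-1)$, $v_n=n^H$, $q$ large, $\psi=0$ and $\phi(x)=x^k/k!$. This shows that (7) almost surely has a solution. Proposition 5.1 gives uniqueness and the growth bound, and the latter makes $D\Lambda$ well defined.

The problem commutes with translations and $Y'$ is stationary, so $U$ is stationary. Also $U^{(k)}+1=\nu\ge0$. If some $U^{(j)}(0)$ were almost surely constant, then $U^{(j)}$ would be constant and $\nu$ would be Lebesgue measure. This forces $\Lambda=0$, so $Y$ is a polynomial. Since $Y$ is $H$-self-similar with $0<H<1$, it follows that $Y\equiv0$. ∎

*End of the proof of Theorem 3.2.* On $\{\sigma>0\}$, we may represent $Z$ as $\sigma c^HY(\cdot/c)=\rho_0c^{k+1}Y(\cdot/c)$, by self-similarity and independence. If $\Lambda$ solves (7), then $\rho_0c^{2s}\Lambda(\cdot/c)$ solves the problem with data $(\rho_0,Z')$. Hence $u=\rho_0c^kU(\cdot/c)$. On $\{\sigma=0\}$, the solution is $0$.

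The process $U^{(k-1)}$ is stationary and has countably many discontinuities. By Fubini's theorem, any fixed point is almost surely a continuity point. Step 4 therefore gives the finite-dimensional convergence. The last assertion follows because $\mu_{[nt]}-\phi(t)=O(1/n)$ and $N^k=o(n)$. ∎

### 5.5. Proof of Theorem 4.1

The idea is that one large innovation creates a spike in the obstacle. A Harnack argument then shows that the solution cannot touch the obstacle on a neighboring interval.

In this proof, $m=[\delta n^e]$, $\varepsilon=1/m$, $s=1-d$ and $x=(i-[nt])/m$. For small $\delta$ and large $n$, the interval $[-4,4]$ corresponds to indices in $\{1,\dots,n-1\}$. Set
$$z(x)=m^{2s-1-1/\alpha}X_i,\qquad\rho(x)=m^{2s-1/\alpha}\nabla\mu_i,\qquad\Lambda(x)=m^{-1/\alpha}\lambda_i .$$
Then $\Lambda$ solves the obstacle problem with data $(\rho,z)$ on $[-4,4]$, and $\nu$ is a positive multiple of $\nabla\hat\mu$. Let $b=L^{-1}\partial(I-\Pi_1)z$ and $h=\Lambda+b$. Thus $Lh=\nu-\tilde\rho$, where $\tilde\rho=\rho+\partial\Pi_1z$.

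*Step 1: a favorable event.* We show that, for any $\kappa\in\,]0,1[$ and any sufficiently small $\delta$, the following event has probability bounded away from $0$ for large $n$:
$$-\kappa\le b\le4\ \text{ and }\ |\tilde\rho|\le\kappa\ \text{ on }[-4,4],\qquad\max_{[-1,0]}b\le\kappa,\qquad\max_{[0,1]}b\ge1,\qquad\operatorname{Tail}(b)\le\kappa.\tag{17}$$

By the definition of $e$, $0\le\rho\le C\delta^{2s-1/\alpha}$. By (4) and Lemma 2.2,
$$\mathbf E\sup_{[-4,4]}|\partial\Pi_1z|\le Cm^{1/2-d-1/\alpha}\to0 .$$
This deals with $\tilde\rho$.

In the original variables, the filter $L^{-1}\nabla(1-B)^{-d}$ has symbol $e^{\mathrm i\theta}(1-e^{\mathrm i\theta})^{d-1}$. Its coefficients $\pi_j$ vanish for $j\le0$. They satisfy $\pi_1=1$ and $0<\pi_j\le\min(1,Cj^{-d})$ for $j\ge1$. Hence
$$b(x)=m^{-1/\alpha}\sum_j\tilde\pi_j\,\xi_{i+j},$$
where the $\tilde\pi_j$ are the coefficients of this symbol multiplied by $1-\Phi(m\theta)$. A direct bound on the Fourier integral, and two integrations by parts, give
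$$|\tilde\pi_j-\pi_j|\le Cm^{-d},\qquad|\tilde\pi_j|\le Cm^{2-d}j^{-2}.\tag{18}$$
Therefore $\sum\tilde\pi_j^2\le Cm^{1-2d}$, and $\sum|\tilde\pi_j|^p\le C$ if $pd>1$. In particular, $\mathbf E\operatorname{Tail}(b)\le Cm^{1/2-d-1/\alpha}\to0$.

Fix $\tau\in\,]0,1[$, and call $\xi_j$ *large* if $|\xi_j|>\tau m^{1/\alpha}$. Let $\mathcal E_n$ be the event that there is exactly one large $\xi_j$ with $|j-[nt]|\le5m$, that its index lies in $[nt]+[m/2,m]$, and that its value lies in $[2m^{1/\alpha},3m^{1/\alpha}]$. By the Poisson limit theorem, $\mathbf P(\mathcal E_n)$ has a positive limit. We split $b$ into three parts on $[-4,4]$.

* On $\mathcal E_n$, (18) shows that the contribution of this innovation lies between $-o(1)$ and $3+o(1)$. It is $o(1)$ on $[-1,0]$, and at least $2-o(1)$ at some point of $[0,1]$.

* By (18), the supremum of the contribution of the large $\xi_j$ with $|j-[nt]|>5m$ has expectation at most
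$$Cm^{-1/\alpha}m^{1-d}\,\mathbf E\big(|\xi_0|;\ \xi_0\text{ large}\big)\le C_\tau m^{-d}.$$

* Conditionally on the positions and values of the large innovations, the others are independent and symmetric. Take $p>\max(\alpha,1/d)$ with $p(1/\alpha+d-1/2)>1$. We use Rosenthal's inequality and sum over the $O(m)$ lattice points. The conditional $p$th moment of the supremum of their contribution is then at most
$$Cm^{1-p/\alpha}\big(m^{p(1/2-d)}+(\tau m^{1/\alpha})^{p-\alpha}\big)=o(1)+C\tau^{p-\alpha}.$$

Choose $\tau$ so small that, for large $n$, the last supremum is at most $\kappa/2$ with conditional probability at least $1/2$. This proves the claim about (17).

*Step 2: absence of contact.* We show that, if $\kappa$ is small, (17) implies $\Lambda>0$ on $[-1,0]$. Then $\nu=0$ there, which proves the theorem.

Since $1/2<s<1$, the Fourier coefficients of $|2\sin(\theta/2)|^{2s}$ at $j\ne0$ are equal to $-c_s\Gamma(|j|-s)/\Gamma(|j|+1+s)$, with $c_s>0$. So
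$$LF(x)=\int J(x-y)\big(F(x)-F(y)\big)\,dy,\qquad J(y)\asymp|y|^{-1-2s}\quad(y\ne0).$$

Suppose that $\Lambda$ vanishes at some point of $[-1,0]$. At that point $h\le\kappa$, while $h\ge-\kappa$ on $[-4,4]$. We use the touching argument of Silvestre [15]. The function $(h+\kappa)/\chi_0$ attains on $\{\chi_0>0\}$ a minimum $c_*\in[0,2\kappa]$, at some lattice point $x_*$. The function $F=h+\kappa-c_*\chi_0$ is non-negative on $[-4,4]$, vanishes at $x_*$, and is at least $-|b|$ elsewhere. Also
$$\int J(x_*-y)F(y)\,dy=-LF(x_*)=-\nu(x_*)+\tilde\rho(x_*)+c_*L\chi_0(x_*)\le C\kappa .$$
The negative part of $F$ contributes at most $C\operatorname{Tail}(b)$ to this integral in absolute value. Since $J(x_*-y)\ge c(1+|y|)^{-1-2s}$ for $y\ne x_*$, we obtain $\operatorname{Tail}(h)\le C\kappa$.

By (11), $\nu([-2,2])\le C\kappa$. On $[-2,2]$,
$$hLh=b\nu-\tilde\rho h\le4\nu+\kappa|h| .$$
So Proposition 2.1 applies with $A=C\kappa$ and gives $\|\chi_0h\|_L^2\le C\kappa$. By Lemma A.1(iii),
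$$1\le\max_{[0,1]}b\le\max_{[0,1]}h\le C\sqrt\kappa .$$
The constant $C$ does not depend on $\kappa$, $\delta$ or $n$, so this is impossible for small $\kappa$. ∎

## Appendix

### A.1. Facts concerning multipliers

**Lemma A.1.** *The following hold with the uniformity described in Section 2.*

(i) *Away from the origin, the kernels of $L$ and $D$ are bounded by $C|x|^{-1-2s}$ and $C|x|^{-1-2s+k}$. For $\chi\in C_c^\infty$,*
$$|L\chi(x)|\le C_\chi(1+|x|)^{-1-2s},\qquad|D^*\chi(x)|\le C_\chi(1+|x|)^{-1-2s+k}.$$
*If $\varepsilon\to0$ and $d$ converges, these two functions converge uniformly to their counterparts on $\mathbf R$.*

(ii) *The bounds (4) hold.*

(iii) *If $F$ is supported in $[-2,2]$, then its supremum and a Hölder seminorm of fixed positive order are at most $C\|F\|_L$.*

(iv) *Let $r\ge\varepsilon/4$. If $F$ is supported in two intervals of length $O(r)$ and $|\partial^jF|\le Vr^{-j}$ for $j\le\lceil s\rceil$, then $\|F\|_L\le CVr^{1/2-s}$.*

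*Proof.* Say that a symbol $p$ has order $o$ if it is smooth away from the origin of the dual group and $|p^{(j)}(\omega)|\le C_j|\omega|^{o-j}$ for $|\omega|\le\pi/\varepsilon$. By the definition of $\mathcal G$, the symbols of $L$, $D$ and $\partial^jL^{-1}\partial^k$ have orders $2s$, $2s-k$ and $j+k-2s$.

The symbol of $\Pi_\ell-\Pi_{2\ell}$ is supported where $|\omega|\asymp1/\ell$. By integration by parts, its product with a symbol of order $o$ has a kernel bounded by
$$C_K\,\ell^{-o-1}(1+|x|/\ell)^{-K}\qquad\text{for every }K.$$
The kernel of $\partial^k\Pi_\ell$ satisfies the same bound with $o=k$. Since $\Pi_r=\Pi_r\Pi_{\ell/2}$ for $r\in\{\ell,2\ell\}$, this gives (ii).

If $o>0$, summation over $\ell$ gives the kernel bound $C|x|^{-1-o}$. Next, write $L\chi$ and $D^*\chi$ as Fourier integrals over $\mathbf R$. The symbols are bounded by a fixed polynomial and converge pointwise as $\varepsilon\to0$, because $|\psi(\varepsilon\omega)|\le A_0\varepsilon|\omega|$. Together with the kernel bounds, this proves (i).

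For (iii), splitting the frequencies at $\Omega$ gives
$$\|F\|_2^2\le C\Omega\|F\|_1^2+C\Omega^{-2s}\|F\|_L^2 .$$
As $\|F\|_1^2\le C\|F\|_2^2$, a small fixed $\Omega$ yields $\|F\|_2\le C\|F\|_L$. The Cauchy–Schwarz inequality then bounds $\int(1+|\omega|)^{h}|\hat F|$ by $C\|F\|_L$ for $h<s-1/2$, and (iii) follows.

Finally, splitting the frequencies at $1/r$ gives
$$\|F\|_L\le Cr^{-s}\|F\|_2+Cr^{\lceil s\rceil-s}\|\partial^{\lceil s\rceil}F\|_2,$$
which implies (iv). ∎
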